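# Optimal Complexity Bounds for Contextual Stochastic Bilevel Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

Hu, Wang, Xie, Krause and Kuhn (2023) showed that an $\epsilon$-stationary point of a contextual stochastic bilevel optimization (CSBO) problem can be found with $\tilde O(\epsilon^{-4})$ contexts, conditional samples, upper-level gradients and lower-level gradients. We improve all four bounds without additional assumptions. Our first method uses $O(\epsilon^{-3})$ contexts and upper-level gradients and $O(\epsilon^{-4})$ conditional samples and lower-level gradients, with no logarithmic or dimension-dependent factors. We prove that each of these rates is optimal among dimension-free bounds, even for randomized algorithms that reuse samples freely. CSBO is therefore strictly harder than classical stochastic bilevel optimization. This separation requires high dimension: our second method needs only $\tilde O(d_x\epsilon^{-2})$ samples and $\tilde O(d_x\epsilon^{-3})$ derivative evaluations in total, where $d_x$ is the upper-level dimension. Neither method restricts the distribution of the context.

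## 1 Introduction

We study the *contextual stochastic bilevel optimization* (CSBO) problem of Hu et al. (2023):

$$
\begin{aligned}
\min_{x\in\mathbb R^{d_x}}\quad &F(x):=\mathbb E_{\xi\sim\mathbb P_\xi,\ \eta\sim\mathbb P_{\eta|\xi}}\big[f(x,y^*(x;\xi);\eta,\xi)\big] &&\text{(upper level)}\\
\text{where}\quad &y^*(x;\xi):=\operatorname*{argmin}_{y\in\mathbb R^{d_y}}\ \mathbb E_{\eta\sim\mathbb P_{\eta|\xi}}\big[g(x,y;\eta,\xi)\big] &&\text{(lower level).}
\end{aligned}\tag{1}
$$

Both functions are smooth, and $g$ is strongly convex in $y$. An algorithm can draw contexts $\xi$ and, for each of them, conditional samples $\eta$. It must return an *$\epsilon$-stationary point*, that is, a random point $\hat x$ with $\mathbb E\|\nabla F(\hat x)\|^2\le\epsilon^2$.

If the lower level does not depend on $\xi$, then (1) is *stochastic bilevel optimization* (SBO). If $y^*(x;\xi)$ is a conditional mean, then (1) is *conditional stochastic optimization* (CSO).

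**Applications.** In meta-learning and personalized federated learning, a context is a task or a user, and a conditional sample is one of its data points. Acquiring a task and acquiring a data point can have very different costs. We therefore count them separately, as Hu et al. (2023) do.

**Challenges.** Variance reduction solves single-level problems and SBO problems with $O(\epsilon^{-3})$ samples (Fang et al., 2018; Chu et al., 2024). For general CSBO, the best bound we know of is $\tilde O(\epsilon^{-4})$, attained by the randomly truncated multilevel Monte Carlo method (RT-MLMC) of Hu et al. (2023). Better rates have relied on further structure:

- Guo et al. (2021) obtain $\tilde O(M\epsilon^{-3})$ when there are $M$ contexts.
- Bouscary et al. (2025) obtain $\tilde O(\epsilon^{-3})$, using joint samples only, when $y^*$ is well approximated in a basis of functions of $\xi$. Their sufficient conditions include a bounded context space and a lower level that is analytic in $(y,\xi)$.
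- For CSO, He and Kasiviswanathan (2023) obtain $O(\epsilon^{-3.5})$ when the outer gradient has four bounded derivatives. Şen et al. (2026) obtain $O(\epsilon^{-4})$ for a multistage extension with Hölder continuous Hessians.
- Hu et al. (2024) combine multilevel Monte Carlo with variance reduction and reach $\tilde O(\epsilon^{-3})$ for abstract biased oracles in an average-smoothness setting.

The obstacle in the general case is that multilevel corrections become small at fine levels, while their Lipschitz constants in $x$ need not.

Existing lower bounds do not say whether this obstacle is real. The $\Omega(\epsilon^{-4})$ bound of Arjevani et al. (2023) does not apply when every sample function is smooth and can be evaluated at several points. Recent lower bounds for SBO (Pan and Yang, 2026; Wu et al., 2026) concern oracles without second derivatives.

**Methodology.** We use one telescoping sum for two errors: the error of the lower-level solver and the age of the point at which it is run. Coarse levels use short solver runs at old iterates and are refreshed rarely. Fine levels use long runs at recent iterates and are refreshed often. This merges multilevel Monte Carlo (MLMC; Giles, 2015) with nested variance reduction (Zhou et al., 2020). Ishikawa (2023) also recycles multilevel corrections, but delays the fine levels and assumes that their Lipschitz constants decay.

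Our second method draws all samples once and updates the lower-level solutions as $x$ moves. Its analysis uses uniform convergence, which has been studied for multilevel estimators of function values by Sinha and Chakrabarty (2024) and Şen et al. (2026).

The lower bound builds on the chain functions, smooth gates and random rotations of Carmon et al. (2020) and Arjevani et al. (2023). The new ingredient is a family of coupled chains indexed by sets of contexts. Each context can advance each chain only once, however often it is reused.

### 1.1 Our Contributions

- **Better dimension-free bounds.** *Anchored MLMC* (A-MLMC) improves two of the four bounds of Hu et al. (2023) by a factor of $1/\epsilon$ and removes all logarithms from the other two (Theorem 1).
- **An $\epsilon^{-3}$ rate in every fixed dimension.** *Pooled MLMC* (P-MLMC) needs $\tilde O(d_x\epsilon^{-2})$ samples and $\tilde O(d_x\epsilon^{-3})$ derivative evaluations, with no regularity in $\xi$ (Theorem 2).
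- **Matching lower bounds.** No dimension-free bound improves any of the four rates of A-MLMC (Theorem 3).

Bouscary et al. (2025) ask whether general CSBO can be solved as efficiently as SBO. With conditional sampling, the answer is thus positive for fixed $d_x$, up to logarithms, and negative uniformly over the dimensions.

**Table 1.** Cost of finding an $\epsilon$-stationary point of (1).

| | Samples of $\xi$ | Samples of $\eta$ | Gradients of $f$ | Gradients of $g$ |
|---|---|---|---|---|
| DL-SGD (Hu et al., 2023) | $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-6})$ | $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-6})$ |
| RT-MLMC (Hu et al., 2023) | $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-4})$ | $\tilde O(\epsilon^{-4})$ |
| **A-MLMC** | $O(\epsilon^{-3})$ | $O(\epsilon^{-4})$ | $O(\epsilon^{-3})$ | $O(\epsilon^{-4})$ |
| **Dimension-free lower bound** | $\Omega(\epsilon^{-3})$ | $\Omega(\epsilon^{-4})$ | $\Omega(\epsilon^{-3})$ | $\Omega(\epsilon^{-4})$ |
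| **P-MLMC** | $\tilde O(d_x\epsilon^{-2})$ | $\tilde O(d_x\epsilon^{-2})$ | $\tilde O(d_x\epsilon^{-3})$ | $\tilde O(d_x\epsilon^{-3})$ |

**Preliminaries.** Subscripts 1 and 2 on $\nabla$ refer to $x$ and $y$. We use Euclidean and operator norms and write $\|Z\|_{L^2}=(\mathbb E\|Z\|^2)^{1/2}$. Throughout, $\epsilon\in(0,1]$. The letter $C$ and the symbol $O(\cdot)$ hide only the constants of Assumption 1, and $C$ may change from line to line. The symbol $\tilde O(\cdot)$ also hides powers of $\log(2/\epsilon)$ and, for P-MLMC, of $\log(2d_x)$. All functions are measurable, and the expectations in (1) are finite.

## 2 Algorithms for Contextual Stochastic Bilevel Optimization

**Assumption 1.** The following conditions hold for all $\eta$ and $\xi$.

1. $f$ and $\nabla f$ are $L_{f,0}$- and $L_{f,1}$-Lipschitz in $(x,y)$.
2. $g$ is twice continuously differentiable and $\mu_g$-strongly convex in $y$. The map $\nabla_2g$ and its Jacobian are $L_{g,1}$- and $L_{g,2}$-Lipschitz in $(x,y)$.
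3. For a known 1-Lipschitz affine map $y_0(\cdot)$, for example a constant, $\mathbb E[\|\nabla_2g(x,y_0(x);\eta,\xi)\|^2\mid\xi]\le\sigma^2$ for all $x$.
4. The initial point satisfies $F(x_0)-\inf F\le\Delta$.

Conditions 1 and 2 follow from the assumptions of Hu et al. (2023), and condition 4 is implicit in their bounds. They also assume that $g$ is $L_{g,0}$-Lipschitz, which is incompatible with strong convexity on all of $\mathbb R^{d_y}$ (see also Bouscary et al., 2025). Condition 3 keeps only the consequence of that assumption at the starting point, with $\sigma=L_{g,0}$.

Put $\kappa=L_{g,1}/\mu_g$ and $\rho=1-1/(2\kappa)$. A *seed* consists of:

- a context $\xi\sim\mathbb P_\xi$;
- conditionally independent samples $\eta',\eta'',\eta_1,\eta_2,\dots$ and $\tilde\eta_0,\tilde\eta_1,\dots$ from $\mathbb P_{\eta|\xi}$, each drawn when first needed;
- an independent integer $N\ge0$ with $\mathbb P(N=n)=(1-\rho)\rho^n$, so that $\mathbb EN\le2\kappa$.

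**Estimating $y^*(x;\xi)$.** Given a seed, we run SGD from $y_0(x)$:

$$
y_{s+1}(x)=y_s(x)-\beta_s\nabla_2g(x,y_s(x);\tilde\eta_s,\xi),\qquad \beta_s=\frac{2}{\mu_g(s+12\kappa^2)}.\tag{2}
$$

The level-$k$ solution is $Y_k(x):=y_{4^k}(x)$. It costs $4^k$ gradients of $g$.

**Estimating $\nabla F(x)$.** We use the Neumann series estimator of Ghadimi and Wang (2018), with a geometric length that removes its truncation bias:

$$
\hat\Lambda(x,y)=\frac1{\mu_g}\prod_{n=1}^{N}\frac1\rho\Big(I-\frac{\nabla^2_{22}g(x,y;\eta_n,\xi)}{2L_{g,1}}\Big),
$$

$$
\Phi(x,y)=\nabla_1f(x,y;\eta'',\xi)-\nabla^2_{12}g(x,y;\eta',\xi)\,\hat\Lambda(x,y)\,\nabla_2f(x,y;\eta'',\xi).
$$

### 2.1 A-MLMC Gradient Estimator

Fix a largest level $K$. Level $k\in\{0,\dots,K\}$ has period $q_k=2^{K-k}$. Its *anchor* in iteration $t$ is the past iterate

$$
a_k=a_k(t):=x_{q_k\lfloor t/q_k\rfloor}.
$$

In particular, $a_K=x_t$. Using a single seed for both terms of each difference, define

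$$
H_0=\Phi(a_0,Y_0(a_0)),\qquad H_k=\Phi(a_k,Y_k(a_k))-\Phi(a_{k-1},Y_{k-1}(a_{k-1})).\tag{3}
$$

The anchors in $H_k$ change only when $q_k$ divides $t$, so an estimate of its mean can be kept for $q_k$ iterations. The batch sizes are

$$
n_k=\lceil q_k^2/p_k\rceil,\qquad p_k=2^{-\min\{k,K-k\}/2}.
$$

Most contexts are spent at coarse levels and most SGD steps at fine levels. The weights $p_k$ favor both ends and satisfy $\sum_kp_k\le7$, which is why no logarithm appears.

> **Algorithm 1 (A-MLMC).** Input: $x_0$, $K$, $T$, stepsize $\alpha$. For $t=0,\dots,T-1$:
> 1. For every $k$ with $q_k\mid t$, set $v^k$ to the average of $H_k$ over $n_k$ fresh seeds. Keep the other $v^k$.
> 2. Set $v_t=\sum_{k=0}^Kv^k$ and $x_{t+1}=x_t-\alpha v_t$.
>
> Output $x_t$ for a uniformly random $t\in\{0,\dots,T-1\}$.

### 2.2 P-MLMC Gradient Estimator

A-MLMC solves the lower level from scratch for every seed. If seeds are kept, a long run at an old anchor can be corrected by short runs at newer anchors. For $\mathbf a=(a_0,\dots,a_K)$, define

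$$
\hat Y_k=Y_k(a_0)+\sum_{i=1}^k\big[Y_{k-i}(a_i)-Y_{k-i}(a_{i-1})\big],\tag{4}
$$

$$
\hat H_0=\Phi(a_0,\hat Y_0),\qquad \hat H_k=\Phi(a_k,\hat Y_k)-\Phi(a_{k-1},\hat Y_{k-1}).
$$

We call $Y_k(a_0)$ term $0$ of (4) and the $i$-th bracket term $i$. Along a run, term $i$ changes only when $q_i\mid t$.

For each level $k$ we draw a *pool* of $m$ groups, each with $4q_k^2$ independent seeds, where $m$ is odd. Let $z_1,\dots,z_m$ be the group averages of $\hat H_k$. Let $\hat v^k(\mathbf a)$ be the first $z_i$ that minimizes the median of $\|z_i-z_1\|,\dots,\|z_i-z_m\|$. This is a standard median-of-means rule (Nemirovski and Yudin, 1983). The gradient estimator is $\hat v(\mathbf a)=\sum_k\hat v^k(\mathbf a)$.

> **Algorithm 2 (P-MLMC).** Input: $x_0$, $K$, $T$, $m$. Put $h=2^{-K}$ and $\mathcal G=x_0+\frac{h}{4\sqrt{d_x}}\mathbb Z^{d_x}$. Draw the pools once. For $t=0,\dots,T-1$:
> 1. For every $i$ with $q_i\mid t$, recompute all stored terms of index $i$. Then, for every $k$ with $q_k\mid t$, recompute $\hat v^k$.
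> 2. Set $v_t=\sum_k\hat v^k$. If $\|v_t\|\le\epsilon/2$, output $x_t$ and stop.
> 3. Let $x_{t+1}$ be a point of $\mathcal G$ nearest to $x_t-hv_t/\|v_t\|$.
>
> If the loop ends without output, output $x_0$.

### 2.3 Memory and Arithmetic Costs

One evaluation of $\Phi$ takes one gradient of $f$ and $N+1$ Hessian-vector products, and no matrix is formed. A-MLMC stores $O(Kd_x+d_y)$ numbers, at most a logarithmic factor more than RT-MLMC. P-MLMC needs much more memory, because it keeps all its samples and $O(K+1)$ vectors in $\mathbb R^{d_y}$ per seed.

## 3 Complexity Bounds

Assumption 1 is in force throughout this section. The upper bounds are proved in Appendix A and the lower bound in Appendix B. We begin with the two building blocks.

**Lemma 1 (Hypergradient Estimator).** *We have $\nabla F(x)=\mathbb E\,\Phi(x,y^*(x;\xi))$ and $\|\Phi\|\le L_F:=(1+\kappa)L_{f,0}$. There is a constant $\ell$ such that*

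$$
\|\Phi(x,Y)-\Phi(x',Y')\|_{L^2}\le\ell\big(\|x-x'\|+\|Y-Y'\|_{L^2}\big)
$$

*for all deterministic $x,x'$ and all random pairs $(Y,Y')$ independent of $N$. Moreover, $y^*(\cdot;\xi)$ is $\kappa$-Lipschitz, and $\nabla F$ is $S_F$-Lipschitz with $S_F=(1+\kappa)\ell$.*

**Lemma 2 (Error of SGD).** *The error $E_k(x)=Y_k(x)-y^*(x;\xi)$ satisfies, for all deterministic $x,x'$,*

$$
\|E_k(x)\|_{L^2}\le C2^{-k},\qquad \|E_k(x)-E_k(x')\|_{L^2}\le C2^{-k}\|x-x'\|.
$$

The second inequality makes the short runs in (4) accurate enough. The next two lemmas control the gradient estimators.

**Lemma 3 (Error of A-MLMC).** *There is a constant $C_1$ such that Algorithm 1 satisfies*

$$
\sum_{t<T}\mathbb E\|v_t-\nabla F(x_t)\|^2\le C_1\Big(T4^{-K}+\alpha^2\sum_{t<T}\mathbb E\|v_t\|^2\Big).
$$

**Lemma 4 (Error of P-MLMC).** *There is a constant $C_2$ with the following property. Let $\delta=C_2(K+1)2^{-K}$, and let $\mathbf a$ be deterministic with $\|a_i-a_{i-1}\|\le2^{1-i}$ for $1\le i\le K$. Then*

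$$
\mathbb P\big(\|\hat v(\mathbf a)-\nabla F(a_K)\|>(3K+4)\delta\big)\le(K+1)e^{-m/8}.
$$

**Theorem 1 (Dimension-Free Bounds).** *For a suitable constant stepsize, $2^K=O(\epsilon^{-1})$ and $T=O(\epsilon^{-2})$, A-MLMC returns an $\epsilon$-stationary point. In expectation it uses*

- *$O(\epsilon^{-3})$ samples of $\xi$, gradients of $f$ and Hessian-vector products of $g$;*
- *$O(\epsilon^{-4})$ samples of $\eta$ and gradients of $g$.*

**Theorem 2 (Dimension-Dependent Bounds).** *For suitable $2^K=\tilde O(\epsilon^{-1})$, $T=\tilde O(\epsilon^{-2})$ and $m=\tilde O(d_x)$, P-MLMC returns an $\epsilon$-stationary point. In expectation it uses*

- *$\tilde O(d_x\epsilon^{-2})$ samples of $\xi$ and $\eta$;*
- *$\tilde O(d_x\epsilon^{-3})$ gradients of $f$, gradients of $g$ and Hessian-vector products of $g$.*

For the lower bound, an *operation* is one of the following:

- drawing a context;
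- drawing a conditional sample for any context drawn earlier;
- evaluating $(f,\nabla f)$ or $(g,\nabla g,\nabla^2g)$ at any point, with any pair $(\eta,\xi)$ drawn earlier.

An algorithm may be adaptive and randomized. It knows the dimensions, $x_0$, $y_0$ and the constants of Assumption 1, and it learns everything else from evaluations.

**Theorem 3 (Lower Bounds).** *Fix positive values for the constants in Assumption 1, with $\mu_g\le L_{g,1}$. There are $c,\epsilon_0>0$ such that for all $\epsilon\le\epsilon_0$ and all $Q\ge1$ there are dimensions $d_x,d_y$ with the following property. Suppose that, on every instance of these dimensions satisfying Assumption 1, an algorithm returns an $\epsilon$-stationary point with at most $Q$ expected operations. Then:*

*(a) on some instance it evaluates $f$ on at least $c\epsilon^{-3}$ distinct contexts in expectation;*

*(b) on some instance it evaluates $g$ on at least $c\epsilon^{-4}$ distinct conditional samples in expectation.*

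**Remark.** Any dimension-free complexity bound, however large, supplies a value of $Q$. Hence A-MLMC is simultaneously optimal in $\epsilon$ in all four columns of Table 1, and some dependence on dimension is necessary in Theorem 2. Our hard instances have $d_x$ at least exponential in a power of $1/\epsilon$, so they do not show that this dependence must be linear.

## 4 Applications

### 4.1 Meta-Learning

Let $\xi$ be a task, $f=l(y;\eta,\xi)$ and $g=l(y;\eta,\xi)+\frac\lambda2\|y-x\|^2$. Suppose that $l\ge0$, that $l$, $\nabla l$ and $\nabla^2l$ are uniformly Lipschitz, and that $\lambda$ exceeds the Lipschitz constant of $\nabla l$. Then Assumption 1 holds with $y_0(x)=x$. A-MLMC needs $O(\epsilon^{-3})$ task draws and P-MLMC needs $\tilde O(d_x\epsilon^{-2})$, for any finite or infinite population of tasks.

### 4.2 Conditional Stochastic Optimization

Take $g=\frac12\|y-u(x;\eta,\xi)\|^2$, where $u$ has a bounded Lipschitz Jacobian and uniformly bounded conditional second moments. Then conditions 2 and 3 of Assumption 1 hold, and $y^*=\mathbb E[u\mid\xi]$. Conversely, our hard instances have the form $F(x)=\mathbb E f(x,\mathbb E[\eta\mid\xi];\xi)$. The $\Omega(\epsilon^{-4})$ bound therefore already holds for CSO with a Lipschitz and Lipschitz smooth outer function.

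## 5 Conclusion

The dimension-free complexity of CSBO is $\Theta(\epsilon^{-3})$ in contexts and upper-level gradients and $\Theta(\epsilon^{-4})$ in conditional samples and lower-level gradients. For fixed $d_x$, reusing samples lowers the total number of evaluations to $\tilde O(\epsilon^{-3})$. The optimal dependence on $d_x$ and $\kappa$ remains open, and we have not tested the methods numerically.

## Appendix A. Proofs of Technical Results

**Proof of Lemma 1.** Apply the implicit function theorem to $\mathbb E[\nabla_2g(x,y^*;\eta,\xi)\mid\xi]=0$. It shows that $y^*(\cdot;\xi)$ is continuously differentiable, with Jacobian

$$
-\mathbb E[\nabla^2_{22}g\mid\xi]^{-1}\,\mathbb E[\nabla^2_{21}g\mid\xi]
$$

of norm at most $\kappa$. Differentiation under the expectations is justified by the bounds on the derivatives.

Each factor in $\hat\Lambda$ has norm at most 1. Since $\rho\ge1/2$, each factor is also $(L_{g,2}/L_{g,1})$-Lipschitz. Hence $\|\hat\Lambda\|\le1/\mu_g$ and $\|\Phi\|\le L_F$. With $A=\mathbb E[\nabla^2_{22}g(x,y;\eta,\xi)\mid\xi]$, we have

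$$
\mathbb E[\hat\Lambda(x,y)\mid\xi]=\frac{1-\rho}{\mu_g}\sum_{n\ge0}\Big(I-\frac A{2L_{g,1}}\Big)^n=A^{-1}.
$$

Conditional independence and the chain rule now give $\nabla F(x)=\mathbb E\,\Phi(x,y^*(x;\xi))$.

Changing one factor at a time shows that $\Phi$ is Lipschitz with constant

$$
\ell_N=(1+\kappa)L_{f,1}+(N+1)L_{f,0}L_{g,2}/\mu_g.
$$

The $L^2$ inequality follows by independence, with $\ell=\|\ell_N\|_{L^2}<\infty$. Taking $Y=y^*(x;\xi)$ and $Y'=y^*(x';\xi)$ gives the smoothness of $F$. ∎

**Proof of Lemma 2.** Let $\mathcal F_s$ be generated by $\xi,\tilde\eta_0,\dots,\tilde\eta_{s-1}$. We first consider any adapted recursion

$$
u_{s+1}=u_s-\beta_s(A_su_s+\zeta_s+r_s),\tag{5}
$$

where $\mu_gI\preceq A_s\preceq L_{g,1}I$ and

$$
\mathbb E[\zeta_s\mid\mathcal F_s]=0,\qquad \mathbb E\|\zeta_s\|^2\le C,\qquad \mathbb E\|r_s\|^2\le C\beta_s,\qquad \mathbb E\|u_0\|^2\le C.
$$

Expand the square and use $2\|u_s\|\|r_s\|\le\frac{\mu_g}2\|u_s\|^2+\frac2{\mu_g}\|r_s\|^2$. This gives

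$$
\mathbb E\|u_{s+1}\|^2\le\big(1-\tfrac32\mu_g\beta_s+3L_{g,1}^2\beta_s^2\big)\mathbb E\|u_s\|^2+C\beta_s^2\le(1-\mu_g\beta_s)\mathbb E\|u_s\|^2+C\beta_s^2,
$$

where the last step uses $\beta_s\le\mu_g/(6L_{g,1}^2)$. With $n=s+12\kappa^2$, the right side is at most $(1-2/n)\mathbb E\|u_s\|^2+C'/n^2$. For $D\ge C'$ we have $(1-2/n)D/n+C'/n^2\le D/(n+1)$. Taking $D$ large enough to cover $s=0$, induction yields

$$
\mathbb E\|u_s\|^2\le C\beta_s.\tag{6}
$$

*First inequality.* Write $y^*=y^*(x;\xi)$ and $e_s(x)=y_s(x)-y^*$. Then $u_s=e_s(x)$ satisfies (5) with

$$
A_s=\int_0^1\nabla^2_{22}g(x,y^*+te_s;\tilde\eta_s,\xi)\,dt,\qquad\zeta_s=\nabla_2g(x,y^*;\tilde\eta_s,\xi),\qquad r_s=0.
$$

Strong convexity and condition 3 give $\|e_0\|\le\sigma/\mu_g$, and hence $\|\zeta_s\|_{L^2}\le(1+\kappa)\sigma$. Optimality of $y^*$ gives $\mathbb E[\zeta_s\mid\mathcal F_s]=0$. Now apply (6) with $s=4^k$.

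*Second inequality.* The map $e_s$ is continuously differentiable in $x$. Fix a unit vector $v$, and put $u_s=\partial_ve_s(x)$ and $b=(v,\partial_vy^*)$. Then $\|u_0\|\le1+\kappa$ and $\|b\|\le1+\kappa$. Let $R_s(y)$ be the Jacobian of $\nabla_2g(\cdot,\cdot;\tilde\eta_s,\xi)$ at $(x,y)$. Differentiating (2) gives (5) with

$$
A_s=\nabla^2_{22}g(x,y_s;\tilde\eta_s,\xi),\qquad\zeta_s=R_s(y^*)b,\qquad r_s=\big(R_s(y_s)-R_s(y^*)\big)b.
$$

The vector $\zeta_s$ is bounded. Its conditional mean is the derivative in direction $v$ of $\mathbb E[\nabla_2g(x,y^*(x;\xi);\eta,\xi)\mid\xi]\equiv0$. Also $\|r_s\|\le(1+\kappa)L_{g,2}\|e_s\|$, so $\mathbb E\|r_s\|^2\le C\beta_s$ by the first part. Thus (6) gives $\|\partial_vE_k(x)\|_{L^2}\le C2^{-k}$. Integrate along the segment from $x'$ to $x$ and apply Minkowski's inequality. ∎

**Proof of Lemma 3.** Let $\bar\Phi_k(x)=\mathbb E\,\Phi(x,Y_k(x))$, $\bar\Phi_{-1}=0$ and $a_{-1}=a_0$. The vector $v^k$ used in iteration $t$ was computed at time $q_k\lfloor t/q_k\rfloor$. Given the past at that time, its mean is $\bar\Phi_k(a_k(t))-\bar\Phi_{k-1}(a_{k-1}(t))$. Let $Z_k(t)$ be its deviation from this mean. The means telescope, so

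$$
v_t=\bar\Phi_K(x_t)+\sum_{k=0}^KZ_k(t).
$$

Lemmas 1 and 2 give $\|\bar\Phi_K(x)-\nabla F(x)\|\le C2^{-K}$ for all $x$. For fixed anchors, they also give

$$
\mathbb E\|H_k\|^2\le C\big(4^{-k}+\|a_k-a_{k-1}\|^2\big).
$$

For fixed $t$, the vectors $Z_k(t)$ are orthogonal in $L^2$. Indeed, if the batches are listed in the order in which they are drawn, each deviation is centered given all earlier batches. Since $1/n_k\le p_k/q_k^2$ and $4^{-k}/q_k^2=4^{-K}$,

$$
\mathbb E\|v_t-\nabla F(x_t)\|^2\le C4^{-K}+C\sum_{k=0}^Kp_k\Big(4^{-K}+\frac{\mathbb E\|a_k(t)-a_{k-1}(t)\|^2}{q_k^2}\Big).\tag{7}
$$

For $k\ge1$, divide time into blocks of length $2q_k$. On the first half of a block, $a_k-a_{k-1}=0$. On the second half, it equals the sum of the $q_k$ steps taken in the first half. By the Cauchy–Schwarz inequality,

$$
\sum_{t<T}\|a_k(t)-a_{k-1}(t)\|^2\le q_k^2\alpha^2\sum_{t<T}\|v_t\|^2.
$$

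Sum (7) over $t$ and use $\sum_kp_k\le7$. ∎

**Proof of Lemma 4.** Subtracting $y^*(a_k;\xi)$ from (4) gives

$$
\hat Y_k-y^*(a_k;\xi)=E_k(a_0)+\sum_{i=1}^k\big[E_{k-i}(a_i)-E_{k-i}(a_{i-1})\big].
$$

By Lemma 2, each of the $k+1$ terms has $L^2$ norm at most $C2^{-k}$. Lemma 1 then yields a constant $C_2$ such that

$$
\|\hat H_k\|_{L^2}\le C_2(K+1)2^{-k}=q_k\delta,\qquad\Big\|\sum_{k=0}^K\mathbb E\hat H_k-\nabla F(a_K)\Big\|\le\delta.
$$

The second bound uses $\sum_k\mathbb E\hat H_k=\mathbb E\,\Phi(a_K,\hat Y_K)$.

A group average at level $k$ has variance at most $\delta^2/4$. It is therefore within $\delta$ of $\mathbb E\hat H_k$ with probability at least $3/4$, in which case we call it good. By Hoeffding's inequality, more than half of the groups are good with probability at least $1-e^{-m/8}$.

On this event, every good average has median distance at most $2\delta$, and hence so does the selected average. The selected average is then within $2\delta$ of more than half of all averages, including a good one. Thus $\|\hat v^k-\mathbb E\hat H_k\|\le3\delta$. A union bound over the levels completes the proof. ∎

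**Proof of Theorem 1.** Smoothness of $F$ gives

$$
F(x_{t+1})\le F(x_t)-\frac\alpha2\|\nabla F(x_t)\|^2-\frac\alpha2(1-S_F\alpha)\|v_t\|^2+\frac\alpha2\|v_t-\nabla F(x_t)\|^2.
$$

Choose $\alpha>0$ with $S_F\alpha+C_1\alpha^2=1$. Sum over $t$, take expectations and apply Lemma 3. The terms in $\|v_t\|^2$ cancel, which leaves

$$
\frac1T\sum_{t<T}\mathbb E\|\nabla F(x_t)\|^2\le\frac{2\Delta}{\alpha T}+C_14^{-K}.
$$

Let $K\ge0$ be the least integer with $C_14^{-K}\le\epsilon^2/2$. Let $T$ be the least multiple of $2^K$ with $T\ge4\Delta/(\alpha\epsilon^2)$. Then the output is $\epsilon$-stationary, $2^K=O(\epsilon^{-1})$ and $T=O(\epsilon^{-2})$.

Level $k$ uses $Tn_k/q_k\le2Tq_k/p_k$ seeds. Since $1/p_k\le2^{k/2}$, the total number of seeds is at most

$$
2T2^K\sum_k2^{-k/2}\le7T2^K=O(\epsilon^{-3}).
$$

Each seed needs one context and at most two evaluations of $\Phi$, which proves the first group of bounds.

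A seed at level $k$ needs at most $2\cdot4^k$ SGD steps and $4^k+N+2$ conditional samples. Since $1/p_k\le2^{(K-k)/2}$, both expected totals are at most

$$
CT\sum_k2^{K+k}\,2^{(K-k)/2}=CT4^K\sum_k2^{-(K-k)/2}=O(\epsilon^{-4}).\qquad∎
$$

**Proof of Theorem 2.** Let $K\ge0$ be the least integer with $(3K+4)\delta\le\epsilon/8$ and $S_F2^{-K}\le\epsilon/8$. Let $T$ be the least multiple of $2^K$ exceeding $8\Delta/(h\epsilon)$. Then $2^K=\tilde O(\epsilon^{-1})$ and $T=O(2^K/\epsilon)$.

*Uniform accuracy.* Rounding to $\mathcal G$ moves a point by at most $h/8$, so each step has length at most $9h/8\le2h$. Hence the anchors always satisfy $\|a_i-a_{i-1}\|\le2hq_i=2^{1-i}$. All iterates lie in a deterministic set of at most $W=(16T\sqrt{d_x}+1)^{d_x}$ grid points. Let $m$ be the least odd positive integer with

$$
W^{K+1}(K+1)e^{-m/8}\le\epsilon^2/(2L_F^2).
$$

Then $m=\tilde O(d_x)$. Apply Lemma 4 to every tuple from this set that satisfies the distance constraints. With probability at least $1-\epsilon^2/(2L_F^2)$, the estimator has error at most $\epsilon/8$ at all these tuples. This includes those that the algorithm selects adaptively.

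*Stationarity.* On this event, every iteration that does not stop satisfies

$$
F(x_{t+1})-F(x_t)\le-\frac{7h}8\|v_t\|+\frac\epsilon8\cdot\frac{9h}8+S_Fh^2\le\frac{-28+9+8}{64}\,h\epsilon\le-\frac{h\epsilon}8.
$$

By the choice of $T$, the algorithm stops, and its output has $\|\nabla F\|\le5\epsilon/8$. Off this event, $\|\nabla F\|\le L_F$. Therefore $\mathbb E\|\nabla F(\hat x)\|^2\le(25/64+1/2)\epsilon^2\le\epsilon^2$.

*Cost.* Pool $k$ has $4m4^{K-k}$ seeds, each with $O(4^k)$ samples in expectation. The total number of samples is $O((K+1)m4^K)=\tilde O(d_x\epsilon^{-2})$.

For a seed in pool $k$, term $i$ of $\hat Y_k$ and of $\hat Y_{k-1}$ is computed at most $T/q_i$ times. This takes

$$
\sum_{i=0}^kT2^{i-K}\,O(4^{k-i})=O(T2^{-K}4^k)
$$

SGD steps. The same bound covers the expected cost of its at most $2T/q_k$ evaluations of $\Phi$. Summing over all seeds gives $O((K+1)mT2^K)=\tilde O(d_x\epsilon^{-3})$. ∎

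## Appendix B. Proof of the Lower Bound

The notation in this appendix is local, and $C$ now denotes a universal constant. In outline, we construct an objective whose gradient stays large until a constant fraction of its $M$ contexts has been used. For part (b), we also make a context useless until its lower-level solution is known to accuracy $O(\epsilon)$.

### B.1 Chains Indexed by Sets of Contexts

Fix a nondecreasing $C^\infty$ function $\Gamma$ that equals 0 on $(-\infty,1/4]$, equals 1 on $[1/2,\infty)$, and lies strictly between 0 and 1 elsewhere. For integers $n\ge2$ and $J\ge1$, put $M=nJ$ and

$$
\psi(t)=\int_t^0\Gamma(-s)\,ds,\qquad\phi(t)=\int_0^t\big(1-\Gamma(|s|/4)\big)ds,\qquad\phi_n(t)=\sqrt n\,\phi(t/\sqrt n).
$$

The function $\psi$ is nonnegative and nonincreasing. It vanishes on $[-1/4,\infty)$ and has slope $-1$ on $(-\infty,-1/2]$. The function $\phi$ is nondecreasing, with $|\phi|\le2$. It is the identity on $[-1,1]$ and constant on $[2,\infty)$.

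Let $\omega$ be a uniformly random $J$-element subset of $[M]=\{1,\dots,M\}$. Let $\iota$ be a uniform element of $\omega$, and let $\nu=\omega\setminus\{\iota\}$. Given $\nu$, the element $\iota$ is uniform on the $M-J+1\ge M/2$ elements outside $\nu$. In this subsection, $\mathbb E$ refers to these variables.

Let $\mathcal H$ be the space of arrays $w=(w_j(\omega))$, indexed by $j\in[J]$ and by $J$-element subsets $\omega$, with inner product

$$
\langle w,v\rangle=\mathbb E\sum_jw_j(\omega)v_j(\omega).
$$

Its dimension is $d_0=J\binom MJ$. For $w\in\mathcal H$, put $r_0(\nu)=1$ and, for $j\in[J]$,

$$
r_j(\nu)=\mathbb E[\Gamma(w_j(\omega))\mid\nu],\qquad b_j(\nu)=\Gamma(r_{j-1}(\nu)),\qquad c_j(\nu)=b_j(\nu)\Big[1-\Gamma\Big(\sum_{l=j}^J\Gamma(2r_l(\nu))^2\Big)\Big].
$$

Define

$$
\Psi(w)=\mathbb E\sum_{j=1}^J\Big[\psi(w_j(\omega))-b_j(\nu)\big(2+\phi(w_j(\omega))\big)\Big],
$$

$$
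D_i(w)=-\mathbb E\Big[\sum_{j=1}^Jc_j(\nu)\,\phi_n(w_j(\omega))\ \Big|\ \iota=i\Big],\qquad\bar D=\frac1M\sum_{i=1}^MD_i.
$$

Context $i$ will carry the function $\Psi-\bar D+D_i$. These functions average to $\Psi$.

**Lemma 5 (Regularity).** *We have $\Psi(0)-\inf\Psi\le4J$. Moreover, everywhere on $\mathcal H$,*

$$
\|\nabla\Psi\|\le C\sqrt J,\qquad\|\nabla^2\Psi\|\le C,\qquad\langle\nabla\Psi(w),w\rangle\ge-CJ,
$$

$$
\max\{|D_i|,\ \|\nabla D_i\|,\ \|\nabla^2D_i\|\}\le C\sqrt n.
$$

**Proof.** The gap bound follows from $\Psi(0)\le0$ and $\Psi\ge-4J$. Put $s_j(\nu)=\mathbb E[2+\phi(w_j(\omega))\mid\nu]\in[0,4]$ and $s_{J+1}=0$. The gradient in $\mathcal H$ is

$$
(\nabla\Psi)_j(\omega)=\psi'(w_j(\omega))-\phi'(w_j(\omega))\,\mathbb E[b_j(\nu)\mid\omega]-\Gamma'(w_j(\omega))\,\mathbb E[\Gamma'(r_j(\nu))s_{j+1}(\nu)\mid\omega].\tag{8}
$$

Each of the three signed terms lies in $[-C,0]$ and vanishes when $w_j(\omega)\ge2$. This gives the bounds on $\|\nabla\Psi\|$ and $\langle\nabla\Psi(w),w\rangle$.

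Fix a direction $v\in\mathcal H$, and denote derivatives along $v$ by dots. Put $|v(\omega)|^2=\sum_jv_j(\omega)^2$ and $V(\nu)=\mathbb E[|v(\omega)|^2\mid\nu]$. Jensen's inequality and the chain rule give

$$
\sum_j\big(\dot r_j^2+|\ddot r_j|+\dot b_j^2+|\ddot b_j|\big)\le CV.
$$

Consequently $|\ddot\Psi|\le C\,\mathbb E[|v(\omega)|^2+V(\nu)]\le C\|v\|^2$.

Next fix $\nu$, and let $\Sigma_j=\sum_{l\ge j}\Gamma(2r_l)^2$. Then $|\dot\Sigma_j|\le C\sqrt{\Sigma_jV}$ and $|\ddot\Sigma_j|\le CV$.

If $c_j\ne0$, then $r_{j-1}>1/4$ and $\Sigma_j<1/2$. The latter forces $r_l<1/4$ for all $l\ge j$. Hence at most one $c_j$ is nonzero. If $c_j=0$, then one of its two factors vanishes together with all its derivatives, so $\dot c_j=\ddot c_j=0$. It follows that

$$
\sum_j|c_j|\le1,\qquad\sum_j|\dot c_j|\le C\sqrt V,\qquad\sum_j|\ddot c_j|\le CV.
$$

Since $|\phi_n|\le2\sqrt n$, $|\phi_n'|\le1$ and $|\phi_n''|\le C/\sqrt n$, we obtain $|D_i|\le2\sqrt n$ and

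$$
|\dot D_i|\le C\,\mathbb E\Big[\sqrt{nV(\nu)}+|v(\omega)|\ \Big|\ \iota=i\Big],
$$

$$
|\ddot D_i|\le C\,\mathbb E\Big[\sqrt n\,V(\nu)+\sqrt{V(\nu)}\,|v(\omega)|+\frac{|v(\omega)|^2}{\sqrt n}\ \Big|\ \iota=i\Big].
$$

Given $\iota=i$, the set $\nu$ is uniform subject to $i\notin\nu$, an event of probability at least $1/2$. Likewise, $\omega$ is uniform subject to $i\in\omega$, an event of probability $1/n$. Therefore

$$
\mathbb E[V(\nu)\mid\iota=i]\le2\|v\|^2,\qquad\mathbb E[|v(\omega)|^2\mid\iota=i]\le n\|v\|^2.
$$

The Cauchy–Schwarz inequality completes the proof. ∎

For $S\subseteq[M]$, call the entry $(j,\omega)$ *locked* if $j>|\omega\cap S|$. Let $\Pi_S$ set all locked entries to zero. Let $\mathcal W_S$ be the open set of arrays whose locked entries all have absolute value below $1/4$.

**Lemma 6 (Locked Entries).** *Let $|S|\le M/16$ and $w\in\mathcal W_S$.*

*(i) The function $\Psi-\bar D$ and the functions $D_i$ with $i\in S$ take the same values at $w$ and at $\Pi_Sw$.*

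*(ii) $\|\nabla\Psi(w)\|\ge1/4$.*

**Proof.** (i) The functions $\Gamma$ and $\psi$ vanish at locked entries, so $\Pi_S$ does not change $r$, $b$ or $c$. If $l>|\nu\cap S|$, then $(l,\nu\cup\{i\})$ is locked for every $i\notin S\cup\nu$. Hence

$$
l>|\nu\cap S|\quad\Longrightarrow\quad r_l(\nu)\le\frac{|S|}{M-J+1}\le\frac18.\tag{9}
$$

Consider a locked entry $(j,\omega)$ and a decomposition $\omega=\nu\cup\{i\}$. Both $\phi$ and $\phi_n$ act as the identity at this entry. Every $l\ge j$ satisfies the hypothesis of (9), so $c_j(\nu)=b_j(\nu)$. The entry therefore cancels from $\Psi-\bar D$.

If $i\in S$, then also $j-1>|\nu\cap S|$, and (9) gives $b_j(\nu)=c_j(\nu)=0$. The entry therefore does not contribute to $D_i$.

(ii) Let $p(\omega)$ be the largest $p\in\{0,\dots,J\}$ such that $w_1(\omega),\dots,w_p(\omega)\ge1/2$. If $p(\omega)=J$, then $(J,\omega)$ is not locked, so $\omega\subseteq S$. Thus

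$$
\mathbb P(p(\omega)=J)\le\mathbb P(\iota\in S)\le1/16.
$$

Otherwise let $j=p(\omega)+1$. Since $w_j(\omega)<1/2$, either $\phi'=1$ or $\psi'=-1$ at this entry. All terms in (8) are nonpositive and $b_j\le1$, so

$$
|(\nabla\Psi)_j(\omega)|\ge\mathbb E[b_j(\nu)\mid\omega].
$$

Let $\operatorname{med}(\nu)$ be a conditional median of $p(\omega)$ given $\nu$. With probability at least $1/2$, we have $p(\omega)\le\operatorname{med}(\nu)$. In that case at least half of the $J$-element sets $\omega'\supset\nu$ satisfy $p(\omega')\ge p(\omega)$. This gives $r_{p(\omega)}(\nu)\ge1/2$, and hence $b_{p(\omega)+1}(\nu)=1$ if $p(\omega)<J$. By Jensen's inequality,

$$
\|\nabla\Psi(w)\|\ge\mathbb E\big[\mathbf 1\{p(\omega)<J\}\,b_{p(\omega)+1}(\nu)\big]\ge\frac12-\frac1{16}\ge\frac14.\qquad∎
$$

### B.2 The Hard Instances

Let $U:\mathcal H\to\mathbb R^{d_x}$ be a linear isometry, and let $m_1,\dots,m_M\in\mathbb R^{d_y}$. Put $A=C_3\sqrt J$ and $R=C_4J^{3/2}$, where $C_3,C_4\ge1$ are universal constants chosen below. Define

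$$
\pi(z)=\big(1-\Gamma(\|z\|^2/(4R^2))\big)z,\qquad\theta(u)=1-\Gamma(\|u\|^2).
$$

The map $\pi$ is the identity for $\|z\|\le R$ and satisfies $\|\pi\|\le2R$. Its first and second derivatives are bounded by $C$ and $C/R$. The function $\theta$ has first and second derivatives bounded by $C$. It equals 1 at the origin and vanishes for $\|u\|^2\ge1/2$.

Let $\xi$ be uniform on $[M]$. Given $\xi$, let $\eta\sim\mathcal N(m_\xi,\tau^2I/d_y)$, where $\tau=\sigma/(2\mu_g)$. For a scale $\lambda>0$, write $z=x/\lambda$ and $w=U^*\pi(z)$, and set

$$
f(x,y;\xi)=16\epsilon\lambda\Big[(\Psi-\bar D)(w)+\theta\Big(\frac{y-m_\xi}\lambda\Big)D_\xi(w)+A\sqrt{R^2+\|z\|^2}\Big],\qquad g=\frac{\mu_g}2\|y-\eta\|^2.\tag{10}
$$

Take $x_0=0$ and $y_0=0$. Then $y^*(x;\xi)=m_\xi$, and

$$
F(x)=16\epsilon\lambda\Big[\Psi(w)+A\sqrt{R^2+\|z\|^2}\Big].
$$

**Large gradients.** We claim that

$$
|S|\le M/16\ \text{ and }\ w\in\mathcal W_S\quad\Longrightarrow\quad\|\nabla F(x)\|\ge2\epsilon.\tag{11}
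$$

If $\|z\|\ge R$, then Lemma 5 gives $\|\nabla F\|\ge16\epsilon(A/\sqrt2-C\sqrt J)\ge2\epsilon$, provided $C_3$ is large enough.

If $\|z\|<R$, then $w=U^*z$ and $\nabla F=16\epsilon(U\nabla\Psi(w)+\beta z)$ with $0\le\beta\le A/R$. Lemmas 5 and 6 give

$$
\|U\nabla\Psi(w)+\beta z\|^2\ge\|\nabla\Psi(w)\|^2+2\beta\langle\nabla\Psi(w),w\rangle\ge\frac1{16}-\frac{2CJA}R\ge\frac1{64},
$$

provided $C_4$ is large enough. This proves (11).

**Verification of Assumption 1.** By Lemma 5 and the chain rule, there is a universal constant $C_5$ such that

$$
\|\nabla f\|\le C_5\epsilon(\sqrt J+\sqrt n),\qquad\|\nabla^2f\|\le\frac{C_5\epsilon\sqrt n}\lambda,\qquad F(0)-\inf F\le64\epsilon\lambda J.
$$

Choose $c_1>0$ with $2C_5\sqrt{c_1}\le L_{f,0}$ and $64C_5c_1\le\Delta L_{f,1}$. For an integer $n$ with $2\le n\le c_1\epsilon^{-2}$, set

$$
\lambda=\frac{C_5\epsilon\sqrt n}{L_{f,1}},\qquad J=\Big\lfloor\frac{c_1}{\epsilon^2\sqrt n}\Big\rfloor\ge1.
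$$

Then conditions 1, 2 and 4 hold. Condition 3 holds if $\|m_i\|^2\le3\tau^2$ for all $i$. In that case we call the instance *valid*.

### B.3 Proof of Theorem 3

We treat both parts together. During a run, let $S\subseteq[M]$ be the set of *opened* contexts, defined as follows.

- For (a), take $n=\lfloor c_1\epsilon^{-2}\rfloor$, so that $M=\Theta(\epsilon^{-3})$. A context is opened when an evaluation of $f$ on it is first requested, just before the answer is given.
- For (b), take $n=2$, so that $M=\Theta(\epsilon^{-2})$ and $\lambda=\Theta(\epsilon)$. Context $i$ is opened once $g$ has been evaluated on $k_0=\lfloor\tau^2/(2\lambda^2)\rfloor=\Theta(\epsilon^{-2})$ distinct conditional samples with $\xi=i$.

We choose $\epsilon_0$ so small that $c_1\epsilon^{-2}\ge2$ and $k_0\ge1$.

Draw $U$ uniformly among all isometries. Independently, draw the $m_i$ i.i.d. from $\mathcal N(0,\tau^2I/d_y)$. By Chebyshev's inequality, the instance is invalid with probability at most $M/d_y$. Put $Q'=\lceil8Q\rceil$. We *interrupt* a run if it requests more than $Q'$ operations or is about to open more than $M/16$ contexts.

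**An ideal run.** Run the algorithm with the same randomness, but answer each query to $f$ with the value and gradient of a modified function. In (10), replace $w$ by $\Pi_Sw$, and delete the term containing $\theta$ if $\xi\notin S$. Queries to $g$ are answered truthfully.

Let the *history* consist of:

- the algorithm's random bits and the values of all contexts drawn so far;
- the conditional samples on which $g$ has been evaluated;
- the vectors $m_i$ with $i\in S$;
- the columns of $U$ belonging to unlocked entries, where columns are images of the normalized coordinate vectors of $\mathcal H$.

Every ideal answer is a function of the updated history. The history also determines the next query and which columns or means it reveals. By induction on the operations, the following two statements hold conditionally on the history.

1. The locked columns form a uniformly random orthonormal frame in the orthogonal complement of the unlocked columns.
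2. If $i\notin S$ and $g$ has been evaluated on $k$ of its samples, then $m_i$ is Gaussian with covariance $\tau^2I/((k+1)d_y)$.

**Guessing is unlikely.** Let $\mathcal B$ be the event that one of the following happens in the ideal run before any interruption:

- an $f$-query or the output has $w\notin\mathcal W_S$, where $S$ is taken just before that step;
- in case (b), an $f$-query with $\xi\notin S$ has $\|y-m_\xi\|\le\lambda$.

A locked entry of $w$ equals $\binom MJ^{1/2}\langle u,\pi(z)\rangle$, where $u$ is its column. By statement 1, its conditional second moment is at most $4R^2d_0/(d_x-d_0)$. By Markov's inequality and a union bound, the first alternative has probability at most

$$
\frac{64(Q'+1)R^2d_0^2}{d_x-d_0}.
$$

For the second alternative, recall that among balls of a given radius, the one centered at the mean has the largest Gaussian measure (Anderson, 1955). Since $k+1\le k_0$, statement 2 and Chebyshev's inequality bound the probability for each query by

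$$
\mathbb P\big(\chi^2_{d_y}\le k_0d_y\lambda^2/\tau^2\big)\le\mathbb P\big(\chi^2_{d_y}\le d_y/2\big)\le8/d_y.
$$

Choose $d_x$ and $d_y$ so large that, in both cases, the probability of $\mathcal B$ or an invalid instance is at most $1/8$.

**Comparison with the real run.** Outside $\mathcal B$, the modified function agrees with $f$ in a neighborhood of every query. This follows from Lemma 6(i), the support of $\theta$, and the fact that $\mathcal W_S$ is open and grows with $S$. By induction, the real and ideal runs coincide until they end or are interrupted. If they are not interrupted, (11) gives $\|\nabla F(\hat x)\|\ge2\epsilon$.

On every valid instance, Markov's inequality shows that the real run requests more than $Q'$ operations with probability at most $1/8$. It also shows that $\|\nabla F(\hat x)\|\ge2\epsilon$ has probability at most $1/4$. Hence, with probability at least $1-\frac18-\frac18-\frac14=\frac12$, the instance is valid and the real run opens more than $M/16$ contexts.

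By averaging, there is a fixed valid instance on which the expected number of opened contexts is at least $M/32$. In case (a), $f$ is therefore evaluated on at least $M/32=\Omega(\epsilon^{-3})$ distinct contexts in expectation. In case (b), $g$ is evaluated on at least $k_0M/32=\Omega(\epsilon^{-4})$ distinct conditional samples in expectation. ∎
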